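# Exact solution of the rigid-tetrahedron model of α-quartz under axial compression. Memory states, the five-coordinated pathway and a hexagonal end phase

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have suggested that a stress along the **c** axis turns α-quartz into a crystal of five-coordinated silicon, and that disordered states made in this way can revert to quartz. Both phenomena are studied analytically for a framework of rigid tetrahedra. All deformations that keep the basal translations are obtained in closed form, as random walks on an elliptic curve. They include states without Bragg peaks, any finite stack of which returns to quartz without breaking or straining a bond. For a supercell of any size it is shown that $c\ge 3a-6r$, where $r$ is the Si–O distance, and that only one structure, which is hexagonal, attains this bound. Above a finite axial stress this structure is the ground state of the framework for every smooth potential. The symmetry of the five-coordinated phase arises on the path from quartz to this end phase.

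---

Compressed at room temperature, α-quartz loses its crystalline order [1, 2]. Badro, Barrat and Gillet [3] found by molecular dynamics that the outcome depends on the stress $\sigma_{zz}$ along **c**. An excess of $\sigma_{zz}$ produced a crystal containing only five-coordinated silicon, and strongly non-hydrostatic loads produced "memory glasses" which recrystallized on decompression. Since these results came from one potential and very fast loading, they were presented as possibilities. The five-coordinated phase was later assigned the space group $P3_221$ and examined from first principles [4]. Other non-hydrostatic products have since been calculated [5, 6, 7], each for a particular energy model and particular cells.

Analytical work treats the tetrahedra as rigid. The α–β tilt [8] and the infinitesimal rigid unit modes [9, 10] are known. Finite motions have been classified for the primitive cell of quartz [11], and a family of them is known for cristobalite [12]. To my knowledge, no such results exist for enlarged cells or aperiodic states of quartz, although the phases of Ref. [3] are of that kind.

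This letter supplies them. Within the rigid model, the five results below hold for samples of any size and do not rely on a particular potential or loading rate. All numerical values are hand evaluations of the formulas given.

The framework is described as a stack of layers $j$, three per quartz cell. Let $\mathbf n_j$ be horizontal unit vectors, each turned by $-120^\circ$ from the preceding one, and put

$$\mathbf e_j=\hat{\mathbf z}\times\mathbf n_j,\qquad \mathbf t_j=(\mathbf n_j-\mathbf n_{j+1})/\sqrt3=\mathbf e_j+\mathbf e_{j+1},\qquad \mathbf m_j=\mathbf n_j+\mathbf n_{j+1}.$$

In the frame $(\mathbf n_j,\mathbf e_j)$ one has $\mathbf t_j,\mathbf t_{j-1}=(\pm\sqrt3,1)/2$, $\ \mathbf m_j,\mathbf m_{j-1}=(1,\mp\sqrt3)/2$ and $\mathbf e_{j\pm1}=(\pm\sqrt3,-1)/2$.

The tetrahedra of a layer are labelled by the points $\boldsymbol\rho$ of a triangular lattice with basis $a\mathbf t_0,a\mathbf t_1$. Each has a lower edge vector $\mathbf u$ with midpoint $\mathbf M^-$, and an upper edge vector $\mathbf v$ with midpoint $\mathbf M^+$. The corner sharing of quartz reads

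$$\mathbf M^+_j(\boldsymbol\rho)\pm\tfrac12\mathbf v_j(\boldsymbol\rho)=\mathbf M^-_{j+1}(\boldsymbol\rho\pm\tfrac a2\mathbf t_j)\pm\tfrac12\mathbf u_{j+1}(\boldsymbol\rho\pm\tfrac a2\mathbf t_j).\tag{1}$$

The oxygen atoms in (1) form *level* $j+1$. A *state* of basal parameter $a$ is a solution of (1) in which $\mathbf u$, $\mathbf v$ and $\mathbf M^\pm-\boldsymbol\rho$ are periodic in $\boldsymbol\rho$, with any period. It is *layered* if they do not depend on $\boldsymbol\rho$, and *periodic* if $\mathbf u$ and $\mathbf v$ also repeat in $j$. Subtracting the two equations (1) and averaging over a layer gives

$$\langle\mathbf v_j\rangle-\langle\mathbf u_{j+1}\rangle=a\,\mathbf t_j .\tag{2}$$

For layered states, (2) is also sufficient.

A regular tetrahedron has edge $L=2\sqrt2\,s$, where $s=r/\sqrt3$. It carries a right-handed orthonormal frame $(\mathbf X,\mathbf Y,\mathbf Z)$ with

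$$\mathbf u=2s(\mathbf X-\mathbf Y),\qquad\mathbf v=2s(\mathbf X+\mathbf Y),\qquad\mathbf M^+-\mathbf M^-=2s\mathbf Z .$$

The thickness of a layer is $h=2s\langle Z_z\rangle$, and $c$ denotes three times the mean thickness $\bar h$.

The reference states are the usual ones [8]. The frame $(\mathbf n_j,\mathbf e_j,\hat{\mathbf z})$ gives β-quartz, with $a_\beta=2s(1+\sqrt3)$. A tilt $\theta$ about $\mathbf e_j$ gives α-quartz, with $a=2s(1+\sqrt3\cos\theta)$ and $c_\alpha=\sqrt3(a-2s)$.

Real tetrahedra distort under pressure, so the first result allows any shape with the twofold axis found in quartz. Then $|\mathbf u|=|\mathbf v|=L$, and the two edges make an angle $\chi$, equal to $90^\circ$ in the regular case. Put $\kappa=(4L^2/a^2-1)^{1/2}$. By (2), a layered state has one angle $\psi$ per level:

$$\mathbf v_j,\ \mathbf u_{j+1}=\tfrac a2\left[\pm\mathbf t_j+\kappa(-\cos\psi_{j+1}\,\mathbf m_j+\sin\psi_{j+1}\,\hat{\mathbf z})\right].\tag{3}$$

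α-quartz corresponds to a constant $\psi\ne0$.

**Result 1.** *Take an α-quartz structure with $a>L$ and $\chi>60^\circ$. The layered states with the same tetrahedra and the same $a$ are exactly*

$$\tan(\psi_j/2)=\xi_m\,\mathrm{cn}(w+\nu_j\eta),\qquad\nu_{j+1}-\nu_j=\pm1 .\tag{4}$$

*The real number $w$ and all the signs are arbitrary. The constants $\xi_m$, $\eta$ and the modulus of the Jacobi function are given by (6) and (7).*

The pair $(\mathbf u_j,\mathbf v_j)$ fixes the orientation of a tetrahedron. The only condition left is therefore $\mathbf u_j\cdot\mathbf v_j=L^2\cos\chi$, which by (3) is

$$1-\sqrt3\kappa(\cos\psi+\cos\psi')-\kappa^2\cos\psi\cos\psi'+2\kappa^2\sin\psi\sin\psi'=2(1+\kappa^2)\cos\chi$$

for consecutive angles $\psi,\psi'$. With $\xi=\tan(\psi/2)$ this becomes

$$P\xi^2\xi'^2+Q(\xi^2+\xi'^2)+2R\,\xi\xi'=T,\tag{5}$$

where

$$Q=(1+\kappa^2)(1-2\cos\chi),\quad P=Q+2\kappa(\sqrt3-\kappa),\quad R=4\kappa^2,\quad T=2\kappa(\sqrt3+\kappa)-Q.$$

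The hypotheses give $P,Q>0$, which excludes $\psi=\pi$. They also give $T>0$, because (5) has a solution $\xi=\xi'\neq0$. The discriminant of (5) in $\xi'$ is then nonnegative exactly for $|\xi|\le\xi_m$, where $\xi_m$ is the unique positive root of

$$R^2\xi_m^2=N(Q\xi_m^2-T),\qquad N=Q+P\xi_m^2 .\tag{6}$$

Symmetric biquadratics are classically solved by elliptic functions [13], as in the theory of four-bar linkages [14]. Choose the modulus $\lambda$, with quarter period $K$, and the step $\eta$ by

$$\lambda^2=\frac{P\xi_m^4}{P\xi_m^4+T},\qquad\mathrm{cn}\,\eta=-\frac RN,\qquad0<\eta<2K .\tag{7}$$

Equation (6) gives $\mathrm{sn}^2\eta=(P\xi_m^4+T)/(N\xi_m^2)$ and $\mathrm{dn}^2\eta=Q/N$. For $x=\xi/\xi_m$, equation (5) thus reads

$$(\mathrm{cn}\,\eta-xx')^2=\mathrm{dn}^2\eta\,(1-x^2)(1-x'^2).$$

By the addition theorem, if $x=\mathrm{cn}\,w$ then $x'=\mathrm{cn}(w\pm\eta)$ are solutions. They coincide only for $\mathrm{sn}\,w=0$, where the root is double, so there are no others. Induction on $j$ gives (4). ∎

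Every layer thus offers a binary choice at no cost in strain. Which state is favored by an axial load can be decided among all periodic states, layered or not. From here on the tetrahedra are regular and $2r<a<a_\beta$. Let H be the layered state

$$\mathbf X=\mathbf n_j,\qquad\mathbf Y=C\mathbf e_j+S\hat{\mathbf z},\qquad\mathbf Z=C\hat{\mathbf z}-S\mathbf e_j,\tag{8}$$

with $C=a/2s-\sqrt3$ and $S=(-1)^j\sqrt{1-C^2}$. The opposite sign of $S$ gives a translate of H. This structure has a sixfold screw axis and a twofold axis along $\mathbf n_j$ through each silicon. Its space group is $P6_122$ or $P6_522$, with six SiO₂ units per cell.

**Result 2.** *Every periodic state, whatever its supercell, satisfies*

$$\bar h-(a-2r)\ \ge\ s(\sqrt3-1)\,\langle|\mathbf X-\mathbf n_j|^2\rangle .\tag{9}$$

*Hence $c\ge3a-6r$. Equality holds for H and for no other state.*

As for planar mechanisms [15], the macroscopic strain is an average of the rotations. Projecting (2) on $\mathbf t_j$ and averaging over $j$ gives $a=2s\langle\sqrt3X_n+Y_e\rangle$, where components refer to the frame of the layer. Therefore

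$$\bar h-a+2r=2s\left\langle(1-X_n-Y_e+Z_z)+(\sqrt3-1)(1-X_n)\right\rangle .$$

The first bracket is nonnegative, because $(-\mathbf X,-\mathbf Y,\mathbf Z)$ is a rotation and so has trace at least $-1$. This proves (9).

If $c=3a-6r$, every tetrahedron has the form (8), with its own values of $C$ and $S$ obeying $C^2+S^2=1$. The layer averages follow from (2):

$$\langle C_j\rangle=a/2s-\sqrt3>0,\qquad\langle S_{j+1}\rangle=-\langle S_j\rangle .\tag{10}$$

It remains to exclude any variation within a layer. Consider a basal Fourier component $\mathbf k$ which is not a reciprocal lattice vector. Put $\gamma_j=a\,\mathbf k\cdot\mathbf t_j/2$ and $\mu_j=\sin\gamma_j$, so that $\gamma_0+\gamma_1+\gamma_2=0$. At most one of the three $\mu_j$ vanishes. In units of $s$, equation (1) becomes

$$\mathbf M_j^+\pm\mathbf Y_j=e^{\pm i\gamma_j}(\mathbf M_{j+1}^-\mp\mathbf Y_{j+1}),$$

whence

$$i\mu_j\mathbf M_j^+=\cos\gamma_j\,\mathbf Y_j+\mathbf Y_{j+1},\qquad i\mu_j\mathbf M_{j+1}^-=\mathbf Y_j+\cos\gamma_j\,\mathbf Y_{j+1}.\tag{11}$$

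Suppose first that no $\mu_j$ vanishes. With $\delta_j=\sin(\gamma_{j-1}-\gamma_j)$, the relation $\mathbf M^+-\mathbf M^-=2\mathbf Z$ gives

$$2i\mu_j\mu_{j-1}\mathbf Z_j=\delta_j\mathbf Y_j+\mu_{j-1}\mathbf Y_{j+1}-\mu_j\mathbf Y_{j-1}.$$

Put $D_j=\mu_{j+1}C_j$. The $\mathbf n_j$ and $\mathbf e_j$ components are

$$D_{j+1}=-D_{j-1},\qquad-2i\mu_0\mu_1\mu_2\,S_j=\delta_jD_j-\mu_{j+1}D_{j+1}.$$

Insert these in the $\hat{\mathbf z}$ component and use $\delta_j\mu_{j+1}=\mu_j^2-\mu_{j-1}^2$. One obtains $U_jD_j=V_jD_{j+1}$, with

$$U_j=\delta_j^2+\mu_j^2+\mu_{j-1}^2-4\mu_j^2\mu_{j-1}^2,\qquad V_j=2\delta_j\mu_{j+1}.$$

The same equation three layers higher reads $-U_jD_{j+1}=V_jD_j$. Since $U_j$ and $V_j$ are real, a nonzero $D$ requires $U_j=V_j=0$ for all $j$. But if all $V_j$ vanish, the $\gamma_j$ are equal modulo $\pi$. Then $\mu_j^2=3/4$ and $U_j=-3/4$. So $D=0$, and this Fourier component of $C$ and $S$ vanishes.

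Suppose next that one $\mu_j$ vanishes. After relabelling the layers and shifting $\mathbf k$ by a reciprocal vector, $\gamma_1=0$ and $\gamma_2=-\gamma_0$. Then $\mathbf M_1^+=\mathbf M_2^-$ and $\mathbf Y_2=-\mathbf Y_1$, so $C_1=C_2=0$ and $S_2=-S_1$. Applying (11) to $\mathbf M_2^+-\mathbf M_1^-=2(\mathbf Z_1+\mathbf Z_2)$ gives

$$2i\sqrt3\,\mu_0S_1\mathbf n_0=\mathbf Y_0+\mathbf Y_3 .$$

The right side is perpendicular to $\mathbf n_0$, so $S_1=0$. Only the layers $j\equiv0\pmod3$ can therefore be affected. In these, (11) gives $i\mathbf Z_0=\cot\gamma_0\,\mathbf Y_0$. A nonzero solution requires

$$\tan\gamma_0=\pm1,\qquad S_0=iC_0\tan\gamma_0 .\tag{12}$$

The Fourier component of $C+iS$ is then nonzero only for $\tan\gamma_0=-1$.

In every layer, consequently, $C+iS=\zeta_0+\zeta_1e^{i\mathbf k\cdot\boldsymbol\rho}$ with a single $\mathbf k$. The exponential takes four values in quadrature. Since $|C+iS|=1$ everywhere, $\zeta_0\zeta_1=0$. By (10) $\zeta_0\neq0$, so $\zeta_1=0$ and the state is H. ∎

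Relative to quartz, H is shorter by

$$c_\alpha-c_{\rm H}=(3-\sqrt3)(a_\beta-a).$$

The work gained by an axial load therefore grows linearly with the lateral compression. This geometric advantage eventually outweighs any interaction.

**Result 3.** *Fix $a$ and a supercell of $p\times p$ basal cells and $6p'$ layers. Let the energy $E$ per SiO₂ unit be any function of the atomic positions that is invariant under rigid motions and permutations of like atoms, bounded below, and twice continuously differentiable near H. There is a finite $\sigma^*$ such that, for $\sigma_{zz}>\sigma^*$, H is the unique minimum of the enthalpy $E+\frac{\sqrt3}2a^2\bar h\,\sigma_{zz}$ over all states.*

Let $y=(\delta\mathbf X,\delta\mathbf Y,\delta\mathbf Z)$ collect the deviations of all frames from H. It obeys the homogeneous form of (1) exactly, and the linearized orthonormality conditions up to $O(|y|^2)$.

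These linear equations have no nonzero solution with $\delta\mathbf X=0$. Indeed, such a solution is described by $\delta C$ and $\delta S$ with $C\,\delta C+S\,\delta S=0$. The preceding Fourier analysis applies to it, and this real relation is incompatible with (12). For the layer averages, (2) gives $\delta C=0$, and hence $\delta S=0$ because $S\neq0$. The dimension being finite, small deviations satisfy $|y|\le\text{const}\,|\delta\mathbf X|$. By (9),

$$\bar h-h_{\rm H}\ge\text{const}\,|y|^2\tag{13}$$

with a positive constant.

Now let $\bar y$ be the average of $y$ over the space group of H. It obeys the same linear equations up to $O(|y|^2)$. The twofold axes force its component $\delta\mathbf X$ to lie along $\mathbf n_j$, and normalization then makes that component $O(|y|^2)$. The estimate just proved gives $\bar y=O(|y|^2)$. The gradient of $E$ at H is invariant under the group, so

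$$E-E_{\rm H}=\nabla E\cdot\bar y+O(|y|^2)=O(|y|^2).$$

By (13), the enthalpy exceeds that of H throughout a fixed neighborhood once $\sigma_{zz}$ is large enough. The same holds around the translate of H. Outside these neighborhoods, compactness and Result 2 bound $\bar h-h_{\rm H}$ away from zero, while $E$ is bounded below. ∎

The five-coordinated phase can now be located with respect to quartz and H.

**Result 4.** *(i) At fixed $a$, the only layered states uniformly close to α-quartz are the doubled states, $\psi_{j+1}=\psi_{j-1}$. They form a closed curve passing through α-quartz, H and the Dauphiné twin of α-quartz. They have the symmetry $P3_121$ or $P3_221$ with six layers per cell, one kind of silicon and two equally numerous kinds of oxygen.*

*(ii) In α-quartz and in H, the number of oxygen atoms within any given distance of a silicon is even.*

*(iii) For $a<a^*=16r/(3\sqrt3)$, α-quartz is a strict local minimum of $c$ along the curve.*

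For (i), α-quartz has $w=-\eta/2$ and $\nu_j=0,1,0,1,\dots$, so $|\xi|<\xi_m$ and the two roots of (5) are distinct. In a nearby state, $\xi_{j-1}$ and $\xi_{j+1}$ must therefore be the same root. With this walk, H is reached at $w=K-\eta/2$, where $\psi_{j+1}=-\psi_j$. The twin is reached at $w=2K-\eta/2$. By (3), a half-turn about an axis parallel to $\mathbf t_j$ sends $(\mathbf u_j,\mathbf v_j)$ to $(-\mathbf v_{j+1},-\mathbf u_{j+1})$ in any doubled state. These half-turns generate the stated group. The two kinds of oxygen are the even and the odd levels.

For (ii), each silicon lies on a twofold axis, along $\mathbf e_j$ in quartz and along $\mathbf n_j$ in H. It exchanges the levels $j+i$ and $j+1-i$, and so pairs off all oxygen atoms.

For (iii), equation (3) implies, in each layer of a layered state,

$$X_e=-\sqrt3\,Y_n,\qquad 2s(\sqrt3X_n+Y_e)=a.$$

In terms of the unit quaternion $(q_0,q_1,q_2,q_3)$ of the frame,

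$$q_0q_3=(2+\sqrt3)q_1q_2,\qquad\frac{a_\beta-a}{4s}=q_1^2+\sqrt3q_2^2+(1+\sqrt3)q_3^2,\qquad\frac h{2s}=1-2q_1^2-2q_2^2 .\tag{14}$$

Quartz has $q_1=q_3=0$ and $q_2=\sin(\theta/2)$. Expanding at fixed $a$,

$$h-h_\alpha=\frac{4s(\sqrt3-1)}{\sqrt3}\left[(2+\sqrt3)^3\tan^2\frac\theta2-1\right]q_1^2+O(q_1^4).$$

The bracket is positive when $\cos\theta<5/(3\sqrt3)$, that is, when $a<a^*$. ∎

The doubled curve is the finite-amplitude continuation of the known rigid unit mode at $(0,0,\frac12)$ [9, 10]. By (ii), five-fold coordination can occur on it only away from quartz and H. If each silicon gains one bond there, symmetry leaves half the oxygen atoms two-coordinated and makes the other half three-coordinated. This is the distribution found in Ref. [3], and the space group is that of Ref. [4]. For $r=1.61$ Å one has $a^*=4.96$ Å. Compressed quartz thus has to lengthen before it can shorten along this path, which is consistent with the large hysteresis seen in Ref. [3].

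The geometry can be compared without any adjustable parameter. Figure 3 of Ref. [3] gives $a\approx4.5$ Å and $h\approx1.5$ Å. Up to signs, (14) then has the single solution $q=(0.941,0.288,0.117,0.134)$. Superposed silicon atoms, two layers apart, have the horizontal offset

$$2s\left[(\mathbf Z_0\cdot\mathbf m_0)\mathbf m_0+(\mathbf Z_0\cdot\mathbf m_{-1})\mathbf m_1\right]+\tfrac a2\mathbf t_{-1}.$$

Its length is 0.87 Å. The simulated value is 1.1 Å, while quartz with the same $a$ gives 2.3 Å.

Measured from a silicon of layer 0, there is an unlinked silicon at $(2s\mathbf Z_0\cdot\mathbf m_0-\sqrt3a/2)\mathbf m_0+h\hat{\mathbf z}$. Its distance to the vertex $s(\mathbf Y_0-\mathbf X_0-\mathbf Z_0)$ falls from 2.7 Å in quartz to 2.2 Å. A half-turn makes this contact mutual, which prefigures an edge-sharing pair of SiO₅ units. The would-be shared edge is only 1.7 Å long, however, so the tetrahedra must deform for the fifth bond to form.

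The remaining walks in (4) are disordered, and they show a memory effect.

**Result 5.** *(i) Every finite stack of a layered state can be deformed continuously into α-quartz at fixed $a$, with all tetrahedra rigid and all links intact.*

*(ii) If $2r+2L/3\le a<a_\beta$, no two oxygen atoms of any layered state are closer than $L$.*

*(iii) In this range, take $\nu_j=1$ for odd $j$, and choose $\nu_j=0$ or $2$ independently and with equal probability for even $j$. For all but countably many $w$, the mean diffraction pattern has no Bragg peak away from the origin.*

For (i), let $\nu$ be the largest value reached by the walk, and suppose that the walk takes at least three values. Vary $w$ until $w+(\nu-1)\eta=0$. Since cn is even, every $\nu$ can now be replaced by $\nu-2$ without moving an atom. The new sequence is again a walk, with a smaller range. Repeating this leads to a doubled state, which slides into α-quartz as in Result 4.

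Part (ii) is a flexibility window in the sense of Ref. [16]. The argument leading to (9) applies to each layer of a layered state. It gives $Z_z\ge2\sqrt2/3$, and so $X_z^2+Y_z^2\le1/9$. Also $a>\sqrt3L$, so $\kappa<1/\sqrt3$. Pairs of oxygen atoms which are not edges fall into three cases.

- In the same level, (3) shows that they are at least $\min\{a,\frac a2(\sqrt3-\kappa)\}>L$ apart.
- In adjacent levels, their separation is an edge $2s(\mathbf Z\pm\mathbf X)$ or $2s(\mathbf Z\pm\mathbf Y)$ plus a nonzero lattice vector. The horizontal part of such an edge is at most $2s(2\sqrt2+1)/3<a/2$, so adding the lattice vector lengthens it.
- In more distant levels, the vertical separation is at least $L$. Indeed $h-|u_z|/2$ and $h-|v_z|/2$ are both at least $4\sqrt2s/3-\sqrt2s/3=L/2$.

For (iii), the structure is a sequence of independent double layers of two types, with thicknesses $2h$ and $2h'$. Their horizontal steps differ by $\Delta\,\mathbf m_j$, where $\Delta$ is $4s$ times the difference of their values of $\mathbf Z_j\cdot\mathbf m_j$. Scattering is confined to rods $(\mathbf G,k_z)$, with $\mathbf G$ in the basal reciprocal lattice.

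If the two types give different phase factors for one of the three orientations $\mathbf m_j$, the mean factor has modulus less than one. Correlations then decay geometrically and there is no peak. A peak with $\mathbf G\ne0$ thus requires $\Delta\,\mathbf G\cdot(\mathbf m_j-\mathbf m_{j+1})\in2\pi\mathbb Z$ for all $j$. A peak with $\mathbf G=0$ and $k_z\ne0$ requires $h/h'$ to be rational.

Both $\Delta$ and $h/h'$ are analytic in $w$, and neither is constant. They equal 0 and 1 when the two types coincide. When one type is H, the other is not, since $|\mathrm{cn}(K-\eta/2)|<1$, and so $h\neq h'$. When the odd levels have $\psi=0$, the even levels have opposite nonzero angles $\psi'$. Then $\mathbf Z_j\cdot\mathbf m_j\propto(1-\sqrt3\kappa)\sin\psi'$, and $\Delta\neq0$. The exceptional values of $w$ are therefore countable. ∎

For $r=1.61$ Å the window in (ii) runs from about 4.97 to 5.08 Å. It covers the whole return path in (i), and it also applies to H.

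These results explain within one framework why axial loading can give both a new crystal and reversible disorder (Table 1). Equation (5) leaves two choices at each layer. Alternating between them doubles the cell and produces the symmetry of the five-coordinated phase. Choosing at random removes the Bragg peaks and leaves the quartz network intact. The five-coordinated symmetry is moreover an intermediate one, since the axial ground state of the framework at high load is the hexagonal phase H. I have not found this phase described in earlier work.

The limits of the analysis should be stated plainly. It does not give the thresholds of 22 and 27 GPa found in Ref. [3], nor the insensitivity of the former to $\sigma_{zz}$. The stress $\sigma^*$ depends on the potential and possibly on the cell, and has not been estimated. The memory states are disordered along **c** only, so they are not three-dimensional glasses. Finally, real tetrahedra yield under large loads, and six-coordinated phases [5, 6, 7] may appear before H does. Whether real silica reaches H is thus a prediction to be tested. It calls for first-principles calculations in the doubled cell, or for diffraction under axial load with $a$ held near 5 Å, where H should show half-integer reflections along $\mathbf c^*$ together with sixfold symmetry.

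Table 1: Layered states of the framework of regular tetrahedra. The length $c$ is the mean height of three layers.

| State | Sequence $\psi_j$ | Symmetry | $c$ | Si coordination |
|---|---|---|---|---|
| β-quartz | $0$ | $P6_222$ or $P6_422$ | $6s$ | even |
| α-quartz | constant | $P3_121$ or $P3_221$, 3 layers | $\sqrt3(a-2s)$ | even |
| doubled | $\psi,\psi',\psi,\psi',\dots$ | $P3_121$ or $P3_221$, 6 layers | Eq. (14) | may be odd |
| H | $\psi,-\psi,\psi,-\psi,\dots$ | $P6_122$ or $P6_522$ | $3a-6r$ (minimum) | even |
| memory states | random walk, Eq. (4) | basal translations | $>3a-6r$ | may vary between layers |

[1] R. J. Hemley, A. P. Jephcoat, H. K. Mao, L. C. Ming and M. H. Manghnani, Nature **334**, 52 (1988).

[2] K. J. Kingma, C. Meade, R. J. Hemley, H. K. Mao and D. R. Veblen, Science **259**, 666 (1993).

[3] J. Badro, J.-L. Barrat and P. Gillet, Phys. Rev. Lett. **76**, 772 (1996).

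[4] J. Badro, D. M. Teter, R. T. Downs, P. Gillet, R. J. Hemley and J.-L. Barrat, Phys. Rev. B **56**, 5797 (1997).

[5] N. Choudhury and S. L. Chaplot, Phys. Rev. B **73**, 094304 (2006).

[6] T. Tsuchiya and S. Nakagawa, J. Phys.: Condens. Matter **34**, 304003 (2022).

[7] L. C. Erhard, C. Otzen, J. Rohrer, C. Prescher and K. Albe, arXiv:2406.17676.

[8] H. Grimm and B. Dorner, J. Phys. Chem. Solids **36**, 407 (1975).

[9] K. D. Hammonds, M. T. Dove, A. P. Giddy, V. Heine and B. Winkler, Am. Mineral. **81**, 1057 (1996).

[10] F. Wegner, arXiv:cond-mat/0703486.

[11] C. S. Borcea and I. Streinu, arXiv:1110.4661.

[12] S. Coh and D. Vanderbilt, arXiv:0806.3737.

[13] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, London, 1982), Chap. 15.

[14] I. Izmestiev, arXiv:1501.07157.

[15] X. Li and R. V. Kohn, J. Mech. Phys. Solids **178**, 105311 (2023).

[16] A. Sartbaeva, S. A. Wells, M. M. J. Treacy and M. F. Thorpe, Nature Mater. **5**, 962 (2006).
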